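\documentclass[onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Cosmic Censorship for Tolman-Bondi Dust on a Randall-Sundrum Brane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tolman-Bondi dust collapse is studied on a Randall-Sundrum brane with
the bulk Weyl term retained, for an arbitrary energy function and
cosmological constant, and with no expansion in the inverse tension.
Let the initial data differ from their central values by $O(r^{n})$.
For $n>3/2$, which includes all smooth data, trapped spheres form
before the central singularity. The singularity is then invisible in
every Tolman-Bondi continuation whose shells end by focusing rather
than by crossing, and no energy condition on the Weyl term is needed.
Thus the central naked singularities that smooth dust produces in
general relativity are absent in this model. The exponent is sharp.
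For $0<n<3$ and data whose outer shells lag behind the centre, we
construct solutions up to the focusing singularity, and for $n<3/2$
their centre is locally naked. At $n=3/2$ both outcomes occur.
\end{abstract}

\pacs{04.20.Dw,~~04.50.-h,~~04.70.Bw}

\maketitle

In the Randall-Sundrum model [1] the gravitational equations on the
brane contain two new sources [2]. One is quadratic in the matter
tensor and the other is a projection of the bulk Weyl tensor. The
quadratic term dominates at high density, so it may decide whether a
collapse singularity can be seen. In general relativity, smooth
inhomogeneous dust can form a naked central singularity [3]. For a
marginally bound cloud of initial density $\rho_{c}-\rho_{n}r^{n}$
with $\rho_{n}>0$, the change from a naked to a covered centre occurs
at $n=3$ [4]. Smooth data give a covered centre in six or more
dimensions [5, 6], while Lovelock terms can favour nakedness [7]. In
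all these models each shell obeys its own ordinary differential
equation. On the brane the Weyl term couples the shells, and exact
collapse models have mostly concerned homogeneous dust [8, 9], null
fluid [10] or pure dark radiation [11].

Two earlier works are closest to ours. Chakraborty, Banerjee and
Debnath [12] studied Tolman-Bondi dust on the brane with the Weyl term
set to zero, and obtained a criterion that allows naked singularities
for both $n=1$ and $n=2$. Without the Weyl term, however, the density
must be homogeneous [2]. Equation (18) of [12] in fact makes it
constant, and for the metrics found there mass conservation then
forces it to vanish. Casadio and Germani [13] kept the Weyl term and
observed that the Tolman-Bondi form corresponds to zero Weyl energy
flux. They treated a homogeneous core with a perturbative atmosphere.
They argued that a singular core makes the whole exterior singular,
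and therefore considered only cores that bounce. To our knowledge the
visibility of the central singularity has not been determined.\\

Here we determine it from the full nonlinear equations. We first show
that an open class of data, including smooth data, produces a
singularity that starts at the centre and leaves the neighbouring
shells regular at that instant (Theorem 1). Three cases then arise. In
case I ($n>3/2$) the centre is covered (Theorem 2). In case II
($n<3/2$) it can be naked (Theorem 3). In case III ($n=3/2$) the
outcome depends on the width of the profile. The idea of comparing the
apparent horizon with the central singular time is taken from [4 - 6].
The new ingredients are the control of the coupling between shells and
a monotone quantity that does not involve the Weyl term.

As in [12], the results concern a neighbourhood of the centre and
signals travelling on the brane. We make no claim about the visibility
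of shell crossings, about the global regularity of the bulk, or about
collapse with a Weyl flux before the singular time.\\

{\bf Field equations on the brane:}\\

We use signature $(-,+,+,+)$ and units with $8\pi G=1$. For dust with
velocity $u^{\mu}$ on a brane of tension $\lambda>0$, the equations of
[2] read
\begin{equation}\label{sms}
G_{\mu\nu}=-\Lambda g_{\mu\nu}+\rho u_{\mu}u_{\nu}
+\frac{\rho^{2}}{2\lambda}(g_{\mu\nu}+2u_{\mu}u_{\nu})-E_{\mu\nu},
\qquad E^{\mu}{}_{\mu}=0,\qquad \nabla^{\mu}(\rho u_{\mu}u_{\nu})=0 .
\end{equation}
They are equivalent to the conservation law together with the trace
equation, which says that the scalar curvature equals
$4\Lambda+\rho-\rho^{2}/\lambda$. The remaining components give the
Weyl term $E_{\mu\nu}$.

In comoving coordinates a spherical dust metric is
\begin{equation}\label{metric}
ds^{2}=-dt^{2}+B^{2}dr^{2}+R^{2}d\Omega^{2}.
\end{equation}
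The flux $E_{tr}$ vanishes exactly when $R'/B$ is independent of $t$.
This gives the Tolman-Bondi form $B=R'/\sqrt{1+f(r)}$, which we adopt.
Conservation gives $\rho=m'(r)/(R^{2}R')$, and the trace equation is
\begin{equation}\label{trace}
\left[2R\,(R\ddot R+\dot R^{2}-f)\right]'
=R^{2}R'\left(4\Lambda+\rho-\frac{\rho^{2}}{\lambda}\right).
\end{equation}
Along a future directed causal curve $dR/dt\le\dot R+\sqrt{1+f}$. A
sphere is trapped when the right side is negative.

At $t=0$ we put $R=r$, $\dot R=rh(r)$ and $\rho=\rho_{0}(r)>0$, and we
write
\[
f=-k(r)r^{2},\qquad
m=\int_{0}^{r}\rho_{0}(x)x^{2}dx=\frac13\mu(r)r^{3},\qquad
\rho_{c}=\rho_{0}(0).
\]
The three free functions $\rho_{0},k,h$ are continuous at $r=0$ and
smooth for $r>0$. We assume that, for some $n>0$,
\begin{equation}\label{data}
|\rho_{0}-\rho_{c}|+r|k'|+r|h'|=O(r^{n}).
\end{equation}
Smooth spherical data satisfy this with $n=2$.

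Introduce
\[
a=\frac Rr,\qquad y=a^{2},\qquad w=ry',\qquad
z=\frac{RR'}{r}=y+\frac w2,\qquad\text{so that}\qquad
\rho=\frac{\rho_{0}}{az}.
\]
One integration of \eqref{trace} gives
\begin{equation}\label{yeq}
\ddot y=-2k+\frac{4\Lambda}{3}y-\frac{M}{r^{3}a},\qquad
M'=\left(\frac{\rho}{\lambda}-1\right)m' .
\end{equation}
Applying $1+\frac12r\partial_{r}$ we find
\begin{equation}\label{zeq}
\ddot z=-2k-rk'+\frac{4\Lambda}{3}z+\frac{\rho_{0}}{2a}
-\frac{\rho_{0}^{2}}{2\lambda yz}+\frac{Mz}{2r^{3}a^{3}} .
\end{equation}
While the centre is regular, $M$ vanishes there. Hence
\begin{equation}\label{Meq}
M=\frac1\lambda\int_{0}^{r}\rho\,dm-m
=\frac{r^{3}}{3}\left(\frac{\chi\mu^{2}}{\lambda a^{3}}-\mu\right),
\qquad
\chi=\frac{\langle\rho^{2}\rangle}{\langle\rho\rangle^{2}}\ge1,
\end{equation}
where the averages are taken over the interior of the shell with
weight $R^{2}dR$. The shells are therefore coupled only through the
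relative variance $\chi-1$ of the density. For $w=2(z-y)$ we obtain
\begin{equation}\label{weq}
\ddot w=-2rk'+\frac{4\Lambda}{3}w
+\frac1a\left[\rho_{0}-\mu-\frac{\mu w}{6y}\right]
+\frac{1}{\lambda y^{2}}\left[\chi\mu^{2}\left(1+\frac{w}{6y}\right)
-\frac{\rho_{0}^{2}}{1+w/(2y)}\right].
\end{equation}

These equations determine the evolution. Substitute
\[
y=2\int_{0}^{1}z(t,rx)\,x\,dx,\qquad
\frac{1}{r^{3}}\int_{0}^{r}\rho\,dm
=\int_{0}^{1}(\rho\rho_{0})(t,rx)\,x^{2}dx
\]
in \eqref{zeq}. It becomes an ordinary differential equation in the
Banach space of continuous functions on $[0,r_{1}]$ with finite norm
$|z(0)|+\sup r^{-n}|z(r)-z(0)|$. The initial values are $z=1$ and
$\dot z=2h+rh'$. The right side is Lipschitz on bounded sets on which
$z$ has a positive lower bound. So there is a unique solution, and it
continues as long as it stays in such a set. Multiplying \eqref{zeq}
by $2r$ and integrating from the centre recovers \eqref{yeq}. Since
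$y$ and $M$ have one more radial derivative than $z$, induction shows
that the solution is smooth in $r>0$. Solutions for different $r_{1}$
agree, and we call their union the {\it regular development}.

If the data are analytic in $r^{2}$, the regular development is
analytic. Indeed $x\mapsto z(t,rx)$ then solves an equation in
$C[0,1]$ that depends analytically and evenly on the parameter $r$.
With the extrinsic curvature fixed by the junction condition, the
trace and conservation equations are the Gauss and Codazzi
constraints. Analytic solutions of these constraints are induced
locally by a five dimensional Einstein metric [14], so these solutions
have a local bulk.\\

{\bf Solutions:}\\

At $r=0$ we have $\chi=1$, and $y_{c}(t)=y(t,0)$ obeys the equation of
a homogeneous brane with dark radiation [15],
\begin{equation}\label{centre}
\ddot y_{c}=F(y_{c}),\qquad
F(y)=-2k(0)+\frac{4\Lambda}{3}y+\frac{\rho_{c}}{3\sqrt y}
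-\frac{\rho_{c}^{2}}{3\lambda y^{2}} .
\end{equation}
We assume throughout that the centre collapses, that is, $y_{c}\to0$
at a finite time $t_{0}$. Put $\tau=t_{0}-t$. The first integral
$\dot y_{c}^{2}=2\rho_{c}^{2}/(3\lambda y_{c})+O(1)$ gives
\begin{equation}\label{asym}
y_{c}\simeq(\gamma\tau)^{2/3},\qquad
\dot y_{c}\simeq-\tfrac23\gamma^{2/3}\tau^{-1/3},\qquad
\ddot y_{c}\simeq-\tfrac29\gamma^{2/3}\tau^{-4/3},\qquad
\gamma=\rho_{c}\sqrt{\frac{3}{2\lambda}},
\end{equation}
each with relative error $O(\tau^{2/3})$.

After $t_{0}$ there is no regular centre, and \eqref{yeq} fixes $M$
only up to a function of $t$. A censorship theorem has to allow for
this freedom. By a {\it continuation} we mean any solution of
\eqref{trace} that extends the regular development to a relatively
open domain
\[
D=\{0\le r\le r_{1},\ 0\le t<T(r)\},\qquad T(0)=t_{0},
\]
with a $C^{2}$ metric and $R,R'>0$ for $r>0$. We call it {\it
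focusing} if, on each slice $t\ge t_{0}$, $R$ tends to zero at the
inner end of every connected component. This is the usual requirement
that the singularity be of shell focusing and not of shell crossing
type. The centre is {\it naked} if a future directed causal curve in
$D$ has a past end point $(t,0)$ with $t\ge t_{0}$. Otherwise it is
{\it covered}.

Below, $c$ and $C$ are positive constants that depend on the data, and
$X\asymp Y$ means $cY\le X\le CY$. The radius $r_{1}$ is decreased
whenever necessary.

The equation $\ddot\phi=F'(y_{c})\phi$ has the solution $\dot y_{c}$.
Let $\phi$ be the solution that equals
$\dot y_{c}\int_{t}^{t_{0}}\dot y_{c}^{-2}dt$ near $t_{0}$. Then
$\ddot y_{c}\phi-\dot y_{c}\dot\phi=1$ and
$|\phi|+\tau|\dot\phi|\le C\tau^{4/3}$. Define
\begin{equation}\label{delay}
S=-2rk'+(\rho_{0}-\mu)\left(\frac{1}{\sqrt{y_{c}}}
-\frac{2\rho_{c}}{\lambda y_{c}^{2}}\right),\qquad
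\Delta(r)=-2rh'\phi(0)-\int_{0}^{t_{0}}\phi S\,dt .
\end{equation}
Here $S=O(r^{n}\tau^{-4/3})$, so $\Delta=O(r^{n})$.\\

{\bf Lemma 1.} {\it For small $\epsilon_{0}>0$ the regular development
contains the region
${\cal A}=\{r\le r_{1},\ 0\le t<t_{0},\ r^{n}\le\epsilon_{0}\tau\}$.
In this region, with $C$ independent of $\epsilon_{0}$,}
\begin{equation}\label{west}
|w+\Delta\dot y_{c}|+\tau|\dot w+\Delta\ddot y_{c}|
\le Cr^{n}\tau^{-1/3}\left(\tau+\frac{r^{n}}{\tau}\right).
\end{equation}

{\it Proof.} The region is a union of rectangles
$[0,t_{2}]\times[0,r_{2}]$, so it suffices to work in one of them. Put
$\epsilon=r^{n}/\tau$. Suppose that $|w|\le Kr^{n}\tau^{-1/3}$ up to
some time, with $K\ge1$ and $K\epsilon_{0}$ small. Since
$y-y_{c}=\int_{0}^{r}w\,dx/x$, the quantities $w/y_{c}$, $y/y_{c}-1$,
$\rho_{0}-\rho_{c}$ and $\mu-\rho_{c}$ are all $O(K\epsilon)$. The
density inside the shell is then uniform up to a relative error
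$O(K\epsilon)$, and so $\chi-1=O(K^{2}\epsilon^{2})$. Equation
\eqref{weq} becomes
\[
\ddot w-F'(y_{c})w=S+N,\qquad |N|\le CK^{2}r^{2n}\tau^{-10/3}.
\]
With $w=0$ and $\dot w=2rh'$ at $t=0$, variation of constants gives
\[
w=\dot y_{c}\left[2rh'\phi(0)+\int_{0}^{t}\phi\,(S+N)\,dt\right]
-\phi\left[2rh'\dot y_{c}(0)+\int_{0}^{t}\dot y_{c}\,(S+N)\,dt\right].
\]
The first bracket is $-\Delta+O(r^{n}\tau+K^{2}r^{2n}/\tau)$. The
second is $O(r^{n}\tau^{-2/3}+K^{2}r^{2n}\tau^{-8/3})$. The formula
for $\dot w$ has the same brackets, with prefactors $\ddot y_{c}$ and
$\dot\phi$. Hence the left side of \eqref{west} is at most
$Cr^{n}\tau^{-1/3}(\tau+K^{2}\epsilon)$. In particular
$|w|\le C_{1}(1+K^{2}\epsilon_{0})r^{n}\tau^{-1/3}$, with $C_{1}\ge1$
independent of $K$. Take $K=4C_{1}$ and $\epsilon_{0}\le K^{-2}$
small. The assumed bound is then improved by a factor of two. By
continuity it holds throughout the rectangle, and it prevents
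breakdown there. $\Box$\\

Integrating in $r$, we see that in ${\cal A}$ both $y$ and $z$ equal
$y_{c}+O(r^{n}\tau^{-1/3})$, and their time derivatives equal
$\dot y_{c}+O(r^{n}\tau^{-4/3})$. The core is thus nearly isotropic,
as Coley [16] argued for brane singularities in general. We fix
$\epsilon_{0}$ so small that, for small $\tau$,
\begin{equation}\label{core}
y\asymp z\asymp\tau^{2/3},\qquad
-\dot y\asymp-\dot z\asymp\tau^{-1/3}\qquad\text{in }{\cal A}.
\end{equation}
The shell $r$ leaves ${\cal A}$ at the time
$t_{*}(r)=t_{0}-r^{n}/\epsilon_{0}$. After this the inhomogeneity is
no longer a small perturbation.

We say that the {\it outer shells lag} if $\Delta(r)\ge cr^{n}$ for
small $r$. This is an open condition on the data. To interpret it,
suppose that $\dot y_{c}<0$ on $[0,t_{0})$, and let $t_{H}(\mu,k,h)$
be the collapse time of a homogeneous model. Since
$r\mu'=3(\rho_{0}-\mu)$, the equation $\ddot w-F'(y_{c})w=S$ is the
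variation of \eqref{centre} in the direction $(r\mu',rk',rh')$. A
variation $\delta t$ of the time at fixed $y$ corresponds to
$\delta y=-\dot y_{c}\,\delta t$. Therefore
$\Delta=r(\mu'\partial_{\mu}+k'\partial_{k}+h'\partial_{h})t_{H}$,
with the partial derivatives taken at the central values.

For example, take $f=0$, $h<0$ and zero Weyl energy density at $t=0$,
which is the initial situation of [12]. Then
$h^{2}=\Lambda/3+\mu/3+\chi\mu^{2}/(6\lambda)$, where $\chi-1$ and
$r\chi'$ are $O(r^{2n})$. To leading order $t_{H}$ is a function of
$\mu$ alone,
\begin{equation}\label{example}
t_{H}=\int_{0}^{1}
\frac{a^{2}\,da}{\sqrt{\Lambda a^{6}/3+\mu a^{3}/3+\mu^{2}/(6\lambda)}},
\end{equation}
and its derivative is negative. So the outer shells lag for
$\rho_{0}=\rho_{c}-\rho_{n}r^{n}$ with any $\rho_{n}>0$.\\

{\bf Theorem 1.} {\it Let $0<n<3$ and let the outer shells lag.

(a) The regular development covers $0\le t<t_{0}$, $r\le r_{1}$. For
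$r>0$ it extends to $t=t_{0}$ with finite curvature, and there}
\begin{equation}\label{profile}
R\asymp r^{1+n/3},\qquad \rho\asymp r^{-n},\qquad
-\dot R\asymp r^{1-2n/3}.
\end{equation}
{\it (b) There is a focusing continuation in which every shell of
small $r$ reaches $R=0$ at a time $T(r)$ with
$T(r)-t_{0}\asymp r^{n}$.}\\

{\it Proof of (a).} Write $\delta=r^{n}$. By \eqref{asym} and
\eqref{west} we may choose $\epsilon_{0}$, and then $r_{1}$, so that
$w\ge c\delta^{2/3}$ and $\dot w>0$ at $t=t_{*}(r)$. Consider later
times in the regular development.

Because $\chi\ge1$, equations \eqref{yeq} and \eqref{Meq} give
$\ddot y<0$ for small $y$. So $y$ keeps decreasing, with
$y\le C\delta^{2/3}$ and $-\dot y\ge c\delta^{-1/3}$. As long as
$w\ge w(t_{*})$ we therefore have $w/y\ge c$. The last term of
\eqref{weq} is then at least
$[\mu^{2}w/(6y)-C\delta]/(\lambda y^{2})$, while the other terms are
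at most $C(1+w/y)/a$ in modulus. Hence $\ddot w>0$ for small $r$. It
follows that $w$ keeps increasing. Thus $w\ge c\delta^{2/3}$ and
$z>y$, so the shells do not cross.

Next we bound $y$ from below. If $t\ge t_{*}(r/2)$, then
\[
y(t,r)\ge\int_{r/2}^{r}w\,\frac{dx}{x}\ge c\delta^{2/3}.
\]
If $t<t_{*}(r/2)$, then $(t,r/2)\in{\cal A}$, and $R'>0$ gives
$y(t,r)\ge y(t,r/2)/4\ge c\delta^{2/3}$. Consequently
$\rho\le Cr^{-n}$, and this bound also holds in ${\cal A}$. Since
$n<3$, equation \eqref{Meq} gives $|M|\le Cr^{3-n}$.

Equations \eqref{yeq} and \eqref{zeq} now give
$|\ddot y|\le C\delta^{-4/3}$ and
$|\ddot z|\le C\delta^{-4/3}+C\delta^{-2}z$, on a time interval of
length at most $\delta/\epsilon_{0}$. By Gronwall's inequality,
\begin{equation}\label{late}
y\asymp z\asymp\delta^{2/3},\qquad -\dot y\asymp\delta^{-1/3},\qquad
|\dot z|\le C\delta^{-1/3}\qquad\text{for } t\ge t_{*}(r).
\end{equation}
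Together with Lemma 1, this excludes breakdown before $t_{0}$. For
$r>0$ the functions $y,z,\dot y,\dot z$ have limits at $t_{0}$. So does
$M$, by dominated convergence, and hence so do $\ddot y$ and
$\ddot z$. This proves (a).\\

{\it Proof of (b).} Let $s_{0},\sigma\in(0,1]$ be constants, to be
chosen in that order. Put
\[
s=\frac{t-t_{0}}{\sigma r^{n}},\qquad \beta=\frac3n-1>0,\qquad
y=\delta^{2/3}\eta,\qquad z=\delta^{2/3}\zeta .
\]
Let $W$ be the wedge $0\le s\le s_{0}$, $0<r\le r_{1}$, and let
$r_{W}(t)=(s/s_{0})^{1/n}r$ be the radius of its inner edge at time
$t$. We fix the free function in $M$ by setting
\begin{equation}\label{choice}
M=r^{3-n}\left(\sigma^{-2}s^{\beta}+e\right),\qquad
e=r^{n-3}\int_{r_{W}(t)}^{r}\left(\frac\rho\lambda-1\right)dm .
\end{equation}
This is allowed because $r^{3-n}s^{\beta}$ depends on $t$ alone. It
agrees with \eqref{Meq} at $t=t_{0}$. Equations \eqref{yeq} and
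\eqref{zeq} become
\begin{align}
\eta_{ss}&=-\frac{s^{\beta}+\sigma^{2}e}{\sqrt\eta}
+\sigma^{2}\delta^{4/3}\left(-2k+\frac{4\Lambda}{3}y\right),
\label{eta}\\
\zeta_{ss}&=\frac{(s^{\beta}+\sigma^{2}e)\,\zeta}{2\eta^{3/2}}
-\frac{\sigma^{2}\rho_{0}^{2}}{2\lambda\eta\zeta}
+\sigma^{2}\delta^{4/3}
\left(-2k-rk'+\frac{4\Lambda}{3}z+\frac{\rho_{0}}{2a}\right).
\label{zeta}
\end{align}
By \eqref{late}, at $s=0$ both $\eta$ and $\zeta$ lie in a fixed
interval $[c_{0},1/c_{0}]$. Their $s$ derivatives there are
$O(\sigma)$, and $\eta_{s}<0$.

{\it Step 1: the wedge.} Consider functions $y$ on $W$, continuous
together with $y'$, whose $\eta$ and $\zeta$ stay within $c_{0}/2$ of
the initial values. They form a complete metric space for the supremum
distance in $(\eta,\zeta)$. Since
$r^{n-3}\int_{0}^{r}x^{2-n}dx=1/(3-n)$, the functional $e$ is bounded
and Lipschitz on this space. So are the right sides of \eqref{eta} and
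\eqref{zeta}, uniformly in $\sigma$. Integrating \eqref{yeq} twice in
$t$ defines a map on the space, whose action on $z$ is the double
integral of \eqref{zeq}. The image differs from the initial values by
$O(s_{0})$, and the Lipschitz constant is $O(s_{0}^{2})$. We fix a
small $s_{0}$, independent of $\sigma$, and obtain a solution on $W$.

In $W$ we have $\rho\asymp r^{-n}$, so $e\ge0$ for small $r_{1}$.
Moreover $e\ge c$ when $s\le2^{-n}s_{0}$, because then $r_{W}\le r/2$.
Thus $s^{\beta}+\sigma^{2}e\ge c\sigma^{2}$. For small $r_{1}$ this
gives
\begin{equation}\label{wedge}
\eta_{ss}<0,\qquad \zeta_{ss}\ge-C\sigma^{2}\qquad\text{in }W.
\end{equation}

{\it Step 2: extension towards the centre.} The function $M(t,r_{1})$
is now known up to $t_{1}=t_{0}+\sigma s_{0}r_{1}^{n}$. Write
$M=M(t,r_{1})-\int_{r}^{r_{1}}(\rho/\lambda-1)\,dm$. For each
$r_{*}>0$, equation \eqref{yeq} is then an ordinary differential
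equation in $C^{1}[r_{*},r_{1}]$, locally Lipschitz where $y,z>0$. Let
$T(r_{*})\le t_{1}$ be its existence time. By uniqueness these
solutions agree with each other and with the solution on $W$. Hence
$T$ is nondecreasing and \eqref{choice} continues to hold.

Put $c_{1}=s_{0}^{\beta}\sqrt{c_{0}}/4$ and
$s_{1}=s_{0}+\sqrt{2/(c_{0}c_{1})}$. Suppose that, up to some time,
$\zeta\ge c_{0}/2$ and $s\le2s_{1}$ on $[r_{*},r_{1}]$. At a point
with $s\ge s_{0}$ we have $r\le r_{W}\le Cr$. On a time slice
$\rho\,dm=\rho_{0}^{2}r^{2}z^{-2}dR$, so
\[
\int_{r}^{r_{W}}\rho\,dm\le Cr^{2}\delta^{-4/3}R(t,r_{W})\le Cr^{3-n}.
\]
Thus $|e|\le C$, independently of $\sigma$ and $r_{*}$, however small
$\eta$ may be. For small $\sigma$ we get
$s^{\beta}+\sigma^{2}e\ge s_{0}^{\beta}/2$ when $s\ge s_{0}$.

By \eqref{eta} and \eqref{wedge}, $\eta$ then keeps decreasing, and
$\eta_{ss}\le-c_{1}$ for $s\ge s_{0}$. Positivity of $\eta$ forces
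$s<s_{1}$. Since $\eta\le1/c_{0}$ and $\zeta\ge c_{0}/2$, the last two
terms of \eqref{zeta} are $O(\sigma^{2}\zeta\eta^{-3/2})$. So
$\zeta_{ss}>0$ for $s\ge s_{0}$, and with \eqref{wedge} we get
$\zeta\ge c_{0}-C\sigma$. For small $\sigma$ both assumed bounds are
improved. They therefore hold as long as the solution exists.

{\it Step 3: the boundary.} Where $R\ge R_{0}>0$, the function $\eta$
is bounded below on the earlier part of the same shell. Gronwall's
inequality in \eqref{zeta} then gives $R'\le C(R_{0})$. Hence
$T(r_{*})<t_{1}$ is possible only if $R(t,r_{*})\to0$ as
$t\to T(r_{*})$.

Suppose that $R(t,r)\ge2R_{0}$ with $t<T(r)$, and that $T(r_{*})\le t$
for some $r_{*}<r$. Just before $T(r_{*})$, the function $R$ rises
from below $R_{0}$ at $r_{*}$ to at least $2R_{0}$ at $r$. Therefore
$r-r_{*}\ge R_{0}/C(R_{0})$. This shows both that $D$ is open and that
$R\to0$ at the inner end of each slice.

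Finally, $M$ is continuous across $t=t_{0}$ and radial smoothness
follows as before, so the metric is $C^{2}$ for $r>0$. We also have
$\sigma s_{0}r^{n}\le T(r)-t_{0}\le\sigma s_{1}r^{n}$, which gives
$T(r)<t_{1}$ for small $r$. $\Box$\\

{\bf Case I:} $n>3/2$.\\

This case contains all smooth data. We impose no sign or genericity
condition on $\Delta$. The difficulty is that Lemma 1 stops at
$t_{*}(r)$, and that after $t_{0}$ the free function in $M$ may be
repulsive and large. The next estimate does not involve $M$. Let
\[
q=\frac{\dot\rho}{\rho}
=-\frac{\partial_{t}(R^{2}R')}{R^{2}R'},\qquad H=\frac{\dot R}{R}.
\]

{\bf Lemma 2.} {\it For any $n>0$, in the regular development and in
every continuation,}
\begin{equation}\label{qR}
qR\ge c\,r^{1-2n/3}\qquad\text{for } t\ge t_{*}(r),\quad 0<r\le r_{1},
\end{equation}
{\it where $c$ and $r_{1}$ depend only on the initial data.}\\

{\it Proof.} Expanding the derivative in \eqref{trace} gives an
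identity on each shell,
\[
\dot q=q^{2}+2qH+3H^{2}+\frac{k}{a^{2}}-2\Lambda
+\left[\frac{(2k+rk')a}{\rho_{0}}-\frac12\right]\rho
+\frac{\rho^{2}}{2\lambda}.
\]
Since $\lambda>0$, we may minimize the last two terms over $\rho$.
This gives $\dot q\ge q^{2}+2qH+3H^{2}-C_{0}(a^{2}+a^{-2})$. Both
$q^{2}+3qH+3H^{2}$ and $q^{2}+qH+3H^{2}$ are at least $q^{2}/4$, so
\begin{equation}\label{mono}
a^{\mp1}\,\partial_{t}\left(qa^{\pm1}\right)=\dot q\pm qH
\ge\frac{q^{2}}{4}-C_{0}\left(a^{2}+a^{-2}\right).
\end{equation}
If $qa$ and $q/a$ both exceed $4\sqrt{C_{0}}$, the right side exceeds
$q^{2}/8$. Both quantities then increase for the rest of the life of
the shell. At $t=t_{*}(r)$, equation \eqref{core} gives
$q=-\dot z/z-\dot y/(2y)\asymp r^{-n}$ and $a\asymp r^{n/3}$. The
condition therefore holds for small $r$, and $qR=rqa$ never falls
below its value at $t_{*}$. $\Box$\\

{\bf Theorem 2.} {\it Let $n>3/2$.

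(a) In the regular development, a shell of small radius $r$ becomes
trapped at}
\begin{equation}\label{ah}
t_{ah}(r)=t_{0}-\left(\frac{3\rho_{c}^{2}}{2\lambda}\right)^{1/4}
\left(\frac r3\right)^{3/2}[1+o(1)]
\end{equation}
{\it and remains trapped.

(b) In every focusing continuation, all spheres with $t\ge t_{0}$ and
$0<r\le r_{1}$ are trapped, and the centre is covered.

(c) Suppose instead that the regular development covers $t<t_{0}$,
$r\le r_{1}$, and is extended to a domain $D$ as above by any metric
\eqref{metric} that is $C^{2}$ for $r>0$. A Weyl flux is allowed after
$t_{0}$. If $R_{\mu\nu}\ell^{\mu}\ell^{\nu}\ge0$ for outgoing radial
null vectors $\ell$ at $t\ge t_{0}$, the centre is again covered.}\\

{\it Proof.} (a) Put $\tau_{ah}=\gamma^{1/2}(r/3)^{3/2}$. In
${\cal A}$, Lemma 1 and \eqref{asym} give
\[
-\dot R=\left(\frac{\tau_{ah}}{\tau}\right)^{2/3}
\left[1+O\left(\tau^{2/3}+\frac{r^{n}}{\tau}\right)\right].
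\]
When $\tau$ is comparable to $\tau_{ah}$, the point lies in ${\cal A}$
and the error tends to zero with $r$, because $n>3/2$. When
$\tau/\tau_{ah}$ is large, $|\dot R|$ is small. When $\tau/\tau_{ah}$
is small, $-\dot R$ is large by \eqref{core}. Since $f\to0$ as
$r\to0$, this proves (a) inside ${\cal A}$.

Outside ${\cal A}$ we use $(R^{2}\dot R)'=-qR^{2}R'$. Let $[r_{-},r]$
be a segment of a slice on which every shell has passed its time
$t_{*}$. The power $r^{1-2n/3}$ does not increase with $r$, so
\eqref{qR} gives
\begin{equation}\label{int}
-R^{2}\dot R\ge-R_{-}^{2}\dot R_{-}
+\frac c2\,r^{1-2n/3}\left(R^{2}-R_{-}^{2}\right),
\end{equation}
where the subscript denotes the value at $r_{-}$. For $t<t_{0}$ choose
$r_{-}$ with $t_{*}(r_{-})=t$. By \eqref{core}, after decreasing $c$
if necessary, $-\dot R_{-}\ge cr_{-}^{1-2n/3}$. Hence
\begin{equation}\label{trapped}
-\dot R\ge\frac c2\,r^{1-2n/3}.
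\end{equation}
The right side exceeds $\sqrt{1+f}$ for small $r$, which completes
(a).

(b) For $t\ge t_{0}$ the focusing condition says that $R^{3}/3$ is the
integral of $R^{2}R'$ from the inner end of the component to $r$. As
$t$ grows, the range of integration can only shrink, and the integrand
decreases because $q>0$. So $\dot R\le0$ at all such points. We may
therefore drop the first term on the right of \eqref{int} and let
$r_{-}$ tend to the inner end. This gives \eqref{trapped} again, so
the spheres are trapped.

Suppose that a causal curve left the singular centre. Since
$R(t,r)\le R(t_{0},r)\to0$ as $r\to0$, the curve would have $R\to0$ at
its past end. But $R$ is positive and decreases along future directed
causal curves in the trapped region. This is a contradiction.

(c) Suppose that a causal curve leaves the singular centre and first
reaches a small radius $r_{2}>0$ at the time $t_{2}$. For $0<r<r_{2}$
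send an outgoing radial light ray from $(t_{0},r)$. The curve cannot
overtake this ray. So the ray meets each shell no later than the curve
does, stays in a compact part of $D$, and reaches $r_{2}$ by the time
$t_{2}$.

By \eqref{trapped} and continuity, $R$ initially decreases along the
ray. For an affine parameter $v$, the Raychaudhuri equation gives
$d^{2}R/dv^{2}=-\frac12R\,R_{\mu\nu}\ell^{\mu}\ell^{\nu}\le0$, so $R$
keeps decreasing. Thus
\[
\min_{t_{0}\le t\le t_{2}}R(t,r_{2})\le R(t_{0},r)\le R(t_{*}(r),r).
\]
The right side tends to zero with $r$, while the left side is a fixed
positive number. This is a contradiction. $\Box$\\

For smooth data with lagging outer shells, Theorem 1 with $n=2$ shows
that the continuations in part (b) exist. In particular the profile
$\rho_{c}-\rho_{2}r^{2}$ of example \eqref{example}, which gives a
naked centre in general relativity and by the criterion of [12], gives
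a covered centre for every finite $\lambda$. The horizon precedes the
singularity by a time of order $r^{3/2}$, and a delay of order $r^{2}$
cannot make up for this. The same power $3/2$ appears for ordinary
dust in seven dimensions [6], whose scale factor also behaves as
$\tau^{1/3}$.

Lemma 2 also shows that the restriction $n<3$ in Theorem 1 is sharp.
Since $q>0$, we have $\rho\ge cr^{-n}$ for $t\ge t_{*}(r)$. If
$n\ge3$, then as $t\to t_{0}$
\[
\int_{0}^{r}\rho\,dm\ge
c\int_{(\epsilon_{0}\tau)^{1/n}}^{r}x^{2-n}dx\to\infty .
\]
The sum of curvature components
$\ddot R/R+(\dot R^{2}-f)/R^{2}=2\Lambda/3-M/(2R^{3})$ then diverges
on every shell near the centre that stays in the regular development
until $t_{0}$. This is the simultaneous singularity found in [13]. It
occurs for cores that are flat to order $r^{3}$, and by Theorem 1 it
does not occur near the centre for $n<3$ with lagging outer shells.\\

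{\bf Case II:} $n<3/2$.\\

{\bf Theorem 3.} {\it Let $0<n<3/2$ and let the outer shells lag. Then
no sphere near the centre is trapped for $t\le t_{0}$. In the focusing
continuation of Theorem 1, an outgoing radial null geodesic emerges
from $(t_{0},0)$, and the scalar curvature diverges at its past end.}\\

{\it Proof.} By Lemma 1 and \eqref{late}, $|\dot R|\le Cr^{1-2n/3}$
for $t\le t_{0}$. This tends to zero with $r$, which proves the first
statement.

Outgoing radial null geodesics obey $dt/dr=R'/\sqrt{1+f}$. In the
wedge $W$ we have $R'=z/a\le Cr^{n/3}$. So the ray that starts at
$(t_{0},r_{2})$ satisfies
\begin{equation}\label{ray}
0\le t-t_{0}\le Cr^{1+n/3}
\end{equation}
while it stays in $W$. The edge of $W$ is $t-t_{0}=\sigma s_{0}r^{n}$,
and $1+n/3>n$. The ray therefore stays in $s\le s_{0}/2$ up to a
radius $r_{3}>0$ that does not depend on $r_{2}$.

Distinct rays do not cross. As $r_{2}\to0$ they increase to a solution
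of the same equation on $0<r\le r_{3}$, which also obeys \eqref{ray}.
This geodesic has the past end point $(t_{0},0)$. Along it
$\rho\asymp r^{-n}$, so the scalar curvature
$4\Lambda+\rho-\rho^{2}/\lambda$ diverges. $\Box$\\

Thus the linear profile $\rho_{c}-\rho_{1}r$ considered in [12] can
give a locally naked singularity in the consistent equations as well.
The absence of trapping up to $t_{0}$ is fixed by the initial data.
Visibility is proved for the continuation constructed above, and we do
not assert it for every choice of the free function in $M$.\\

{\bf Case III:} $n=3/2$.\\

Take data with lagging outer shells, and stretch them by replacing
$\rho_{0}(r),k(r),h(r)$ with $\rho_{0}(r/L),k(r/L),h(r/L)$. Equation
\eqref{trace} is invariant under $R(t,r)\to LR(t,r/L)$, and near the
centre this map gives a one to one correspondence between focusing
continuations. It multiplies $\dot R$ by $L$ and leaves $R'$
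unchanged.

The derivation of \eqref{trapped} remains valid at $n=3/2$. For the
stretched data it gives $-\dot R\ge cL/2$. So for large $L$ the centre
is covered in every focusing continuation.

On the other hand, with $x=r/L$, the bound \eqref{ray} becomes
$t-t_{0}\le CLx^{3/2}$, while the edge of the wedge is still
$t-t_{0}=\sigma s_{0}x^{3/2}$. For small $L$ the rays stay in the
wedge, and the proof of Theorem 3 gives a naked centre. Both outcomes
therefore occur at $n=3/2$, which plays on the brane the role that
$n=3$ plays in general relativity.\\

{\bf References:}\\
\\
$[1]$ L. Randall and R. Sundrum, {\it Phys. Rev. Lett.} {\bf 83} 4690
(1999).\\
$[2]$ T. Shiromizu, K. Maeda and M. Sasaki, {\it Phys. Rev. D}
{\bf 62} 024012 (2000).\\
$[3]$ D. M. Eardley and L. Smarr, {\it Phys. Rev. D} {\bf 19} 2239
(1979); D. Christodoulou, {\it Commun. Math. Phys.} {\bf 93} 171
(1984); R. P. A. C. Newman, {\it Class. Quantum Grav.} {\bf 3} 527
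(1986).\\
$[4]$ P. S. Joshi and I. H. Dwivedi, {\it Phys. Rev. D} {\bf 47} 5357
(1993); T. P. Singh and P. S. Joshi, {\it Class. Quantum Grav.}
{\bf 13} 559 (1996).\\
$[5]$ A. Banerjee, U. Debnath and S. Chakraborty, {\it Int. J. Mod.
Phys. D} {\bf 12} 1255 (2003).\\
$[6]$ R. Goswami and P. S. Joshi, {\it Cosmic Censorship in Higher
Dimensions}, gr-qc/0405049.\\
$[7]$ H. Maeda, gr-qc/0602109; A. Ganguly, R. Gannouji and A. Kumar,
{\it Higher Lovelock Curvature Terms Favor Local Nakedness in Dust
Collapse}, arXiv:2606.20540.\\
$[8]$ M. Bruni, C. Germani and R. Maartens, {\it Phys. Rev. Lett.}
{\bf 87} 231302 (2001).\\
$[9]$ R. Sengupta and C. Singha, {\it Bouncing Dust Collapse and
Black-to-White Hole Transition on the Brane}, arXiv:2610.04353.\\
$[10]$ N. Dadhich and S. G. Ghosh, {\it Gravitational collapse of null
fluid on the brane}, hep-th/0101019.\\
$[11]$ R. Neves and C. Vaz, {\it Dark Radiation Dynamics on the
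Brane}, hep-th/0207173.\\
$[12]$ S. Chakraborty, A. Banerjee and U. Debnath, {\it Tolman-Bondi
Space-Time in Brane World Scenario}, gr-qc/0602068.\\
$[13]$ R. Casadio and C. Germani, {\it Prog. Theor. Phys.} {\bf 114}
23 (2005); hep-th/0407191.\\
$[14]$ F. Dahia and C. Romero, {\it On the embedding of branes in
five-dimensional spaces}, gr-qc/0308056; S. S. Seahra and
P. S. Wesson, gr-qc/0302015.\\
$[15]$ P. Bin\'etruy, C. Deffayet, U. Ellwanger and D. Langlois,
{\it Phys. Lett. B} {\bf 477} 285 (2000).\\
$[16]$ A. A. Coley, {\it Phys. Rev. D} {\bf 66} 023512 (2002).\\

\end{document}
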